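\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand\BB{\mathbb B}
\newcommand\EE{\mathbb E}
\newcommand\JJ{\mathbb J}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\VV{\mathbb V}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\fa{\mathfrak a}
\newcommand\eps{\varepsilon}
\newcommand\TV{\mathrm{TV}}
\newcommand\He{\mathrm{He}}
\DeclareMathOperator{\dist}{dist}

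\title[Training the Deep BSDE Method]{Global Convergence of the Training of the Deep BSDE Method for Stochastic Control and Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the deep BSDE method, trained by plain stochastic gradient descent, converges to the solution of viscous Hamilton--Jacobi equations and of monotone mean field games, on any time horizon. The method is applied to the backward equation for the value function, with a wide network having one hidden layer. Its loss is not convex. We show that it satisfies an inequality of G\aa rding type, in which the defect of convexity is bounded by the squared norm of the gradient, and we deduce an error bound covering width, time step, population size and optimization at once. For bounded Lipschitz costs, a squared error $\eps$ is reached in $(2d/\eps)^{C/\eps}$ operations, which is polynomial in the dimension $d$ for every fixed accuracy. More generally, the cost of the training is polynomial in $d$, in $1/\eps$, and in the norm of the weights needed to approximate the solution.
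\end{abstract}

\maketitle

\section{Introduction}

This paper shows that stochastic gradient descent (SGD) solves the optimization problem on which the deep BSDE method is built, for viscous Hamilton--Jacobi equations and for monotone mean field games (MFGs). The method is due to E, Han and Jentzen \cite{EHJ,HJE}. It runs a backward stochastic differential equation (BSDE) forward in time, represents its initial value and its volatility by neural networks, and minimizes the mean squared mismatch in the terminal condition. Carmona and Lauri\`ere \cite[Method 2]{CL} extended it to systems of McKean--Vlasov type; see also \cite{GMW,HHL}.

The existing theory bounds the error in terms of the loss, and shows that some network has a small loss \cite{HL,RSZ,HHL}. In the same spirit, the main theorem of \cite{CL}, which concerns the direct minimization of a mean field control cost, bounds the infimum of that cost over networks of width $n$ at the rate $n^{-1/(3(d+1))}$. The error due to SGD is left open there. None of these results says that the training finds a good network. The question is a real one, because the loss is not convex and poor local minima have been reported in practice \cite{HPW}.

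We answer it for the BSDE of dynamic programming, in which the backward variable is the value function. The algorithm has a standard random initialization, trains all the weights, and uses no projection, clipping or regularization. Theorem~\ref{thm:main} bounds the error of its last iterate. It requires no smallness of the horizon or of the coupling, no potential structure, and no bound on the iterates assumed in advance. For every fixed accuracy, the total cost is polynomial in the dimension. Theorem~\ref{thm:critical} applies to networks of any depth: as soon as the last hidden layer has a certain fixed resolution, every critical point is, up to a constant, as accurate as the best choice of output weights.

The idea of the proof is the following. Let $v$ be the current approximation and $v^*$ the solution. Moving $v$ towards $v^*$ need not decrease the loss. We show that the Newton direction, which does decrease it, is $v^*-v$ plus a correction solving a linear parabolic system. This correction is not small, but after division by the size of the mismatch it lies in a fixed compact set. The network therefore has to reproduce it only to a fixed relative accuracy, and polynomials of bounded degree are enough for this in every dimension. As a result, the defect of convexity is bounded by the squared norm of the gradient (Proposition~\ref{prop:garding}). This is the quantity that gradient descent dissipates, so the training behaves as it would for a convex loss.

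To our knowledge, this is the first global convergence theorem for the training of the deep BSDE method with a nonlinear driver. The closest result is that of Sirignano, Spiliopoulos and Cohen \cite{SSC}. They treat a different loss, the PDE residual of the deep Galerkin method, and prove convergence for a class of nonlinear equations in the limit of infinite width and infinite training time. Other convergence results for control problems and games concern iterations in a space of functions or processes, such as the policy gradient flow of \cite{ZL}, whose iterates are assumed to stay bounded in a smooth norm, mirror descent \cite{FH}, and extragradient methods \cite{Mey}. Approximation and statistical errors of random feature policies are studied in \cite{HFG}. Our Lipschitz conditions are Euclidean, a setting in which the multilevel Picard method can suffer from the curse of dimensionality \cite{HN}.

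Several ingredients are borrowed. Handling a compact perturbation with a space of fixed resolution goes back to Schatz's analysis of Galerkin methods \cite{Schatz}. Our inequality weakens the quasar convexity of \cite{HMR}. The stability estimates rest on the duality argument of Lasry and Lions \cite{LL}. The network operates in the lazy regime of \cite{JGH,COB}, where its hidden weights move little. The comparison of finite and infinite networks through their kernels is in the spirit of \cite{Bach}, and the role of polynomials of low degree in high dimension is known from \cite{GMMM}.

The result has limits. The driver must not depend on the backward variable itself. In particular, we do not cover the system given by the Pontryagin principle, on which the experiments of \cite{CL} are run, nor common noise. The cost is not polynomial in $1/\eps$ for general data.

The paper is organized as follows. Section~\ref{sec:form} describes the problem and the algorithm and states the results. They are proved in Section~\ref{sec:proof}. Section~\ref{sec:concl} lists open questions, and two technical lemmas are proved in the appendices.

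\section{Formulation of the problem, standing assumptions and main results}
\label{sec:form}

Consider a player whose state starts from a law $\mu_0$ on $\RR^d$ and is a Brownian motion with a controlled drift $\alpha$. Facing a flow $(\mu_t)_{t\le T}$ of population distributions, the player pays the running cost $\ell(x,\alpha)+F(x,\mu_t)$ and the terminal cost $G(x,\mu_T)$. With $H(x,p)=\sup_\alpha(-\alpha\cdot p-\ell(x,\alpha))$, equilibria are described by the system
\begin{equation}\label{eq:pde}
\left\{
\begin{aligned}
&-\partial_tV-\tfrac12\Delta V+H(x,\nabla V)=F(x,\mu_t), &&V(T,\cdot)=G(\cdot,\mu_T),\\
&\partial_t\mu-\tfrac12\Delta\mu-\operatorname{div}\bigl(\mu H_p(x,\nabla V)\bigr)=0, &&\mu|_{t=0}=\mu_0,
\end{aligned}
\right.
\end{equation}
where $H_p$ is the gradient of $H$ in $p$. We work with its probabilistic form.

\subsection{Definitions, notations and background}

Vectors carry the Euclidean norm and matrices the operator norm. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and $\|\cdot\|_{\TV}$ for the total variation norm. For a flow of signed measures we set $\|\nu\|_{\TV}=\sup_t\|\nu_t\|_{\TV}$.

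Let $W$ be a $d$-dimensional Wiener process, let $X_0\sim\cN(0,I_d)$ be independent of $W$, and put $X_t=X_0+W_t$. The law of $X_t$ is $\gamma_t=\cN(0,(1+t)I_d)$. Let $\VV$ be the Hilbert space of pairs $v=(y,z)$ of Borel functions $y:\RR^d\to\RR$ and $z:[0,T]\times\RR^d\to\RR^d$, with norm
$$
\|v\|^2=\EE|y(X_0)|^2+\EE\int_0^T|z(t,X_t)|^2dt .
$$
A function $[0,T]\times\RR^d\to\RR^{1+d}$ defines such a pair: $y$ is its first component at $t=0$, and $z$ consists of the other components. We often write $z_t$ for $z(t,X_t)$.

Let $\rho_0$ be the density of $\mu_0$ with respect to $\gamma_0$. Given $v=(y,z)\in\VV$, we solve forward in time
\begin{equation}\label{eq:shoot}
\left\{
\begin{aligned}
d\rho^z_t&=-\rho^z_t\,H_p(X_t,z_t)\cdot dW_t, &&\rho^z_0=\rho_0(X_0),\\
dY_t&=\bigl(H(X_t,z_t)-F(X_t,\mu^z_t)\bigr)dt+z_t\cdot dW_t, &&Y_0=y(X_0),
\end{aligned}
\right.
\end{equation}
where $\mu^z_t(dx)=\EE[\rho^z_t;X_t\in dx]$. By Girsanov's theorem, $\mu^z$ is the flow of distributions of a population which starts from $\mu_0$ and uses the feedback $-H_p(x,z(t,x))$. The terminal mismatch is
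$$
\cR(v)=Y_T-G(X_T,\mu^z_T).
$$

\begin{problem}\label{pb:cont}
Minimize $J(v)=\EE|\cR(v)|^2$ over $v\in\VV$.
\end{problem}

This is the shooting problem of \cite[Section 4.2]{CL}, written for the weak formulation of the game \cite{CLa}. If $(V,\mu)$ is a classical solution of \eqref{eq:pde} with $\nabla V$ bounded, It\^o's formula shows that $J$ vanishes at $(V(0,\cdot),\nabla V)$. We prove in Proposition~\ref{prop:stab} that $J$ has exactly one zero. We denote it by $v^*=(y^*,z^*)$, and we set $\mu^*=\mu^{z^*}$.

\subsection{Standing assumptions}

We fix $T>0$ and $L\ge1$ and assume the following.
\begin{itemize}
\item[\textbf{(A1)}] $H$ is twice differentiable in $p$, and $H(x,0)=0$. The functions $H_p$ and $H_{pp}$ are bounded by $L$ and $L$-Lipschitz in $(x,p)$.
\item[\textbf{(A2)}] The costs have the form
$$
F(x,\mu)=f\Bigl(x,\int\kappa(x,x')\mu(dx')\Bigr),\qquad G(x,\mu)=g\Bigl(x,\int\kappa(x,x')\mu(dx')\Bigr),
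$$
where $\kappa:\RR^d\times\RR^d\to\RR^{d'}$ and $f,g:\RR^d\times\RR^{d'}\to\RR$ are bounded by $L$ and $L$-Lipschitz. The gradients $\partial_2f$ and $\partial_2g$ in the second variable exist and are $L$-Lipschitz.
\item[\textbf{(A3)}] The density $\rho_0$ is bounded by $L$.
\item[\textbf{(A4)}] Either $\kappa=0$, or $H$ is convex in $p$ and the costs are monotone. The latter means that $\int(F(x,\mu)-F(x,\mu'))(\mu-\mu')(dx)\ge0$ for all probability measures $\mu,\mu'$, and similarly for $G$.
\end{itemize}

\begin{remark}
The condition $H(x,0)=0$ is a normalization, since $H(x,0)$ can be moved into $F$. When $\kappa=0$, the weights $\rho^z$ play no role and $H$ need not be convex. Problem~\ref{pb:cont} is then the usual deep BSDE problem with a Gaussian starting point. A typical monotone cost is $f_0(x)+\int\kappa(x,x')\mu(dx')$, where the symmetric part of $\kappa$ is positive semidefinite. The kernel need not be symmetric, so the game need not derive from a potential. When $F$ and $G$ are the derivatives of convex functionals, the equilibrium solves the corresponding mean field control problem.
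\end{remark}

\begin{remark}
The Hamiltonian $|p|^2/2$ is handled by truncation. If $H$ does not depend on $x$, the comparison principle gives $|z^*|\le L(1+L)(1+T)$, with $L$ the constant in (A2). Hence $|p|^2/2$ can be replaced, outside the ball of that radius, by a convex function satisfying (A1), without changing the equilibrium.
\end{remark}

\subsection{Neural networks}

As in \cite{CL}, the activation function $\psi$ is $2\pi$-periodic and $\hat\psi_1=\frac1{2\pi}\int_0^{2\pi}\psi(r)e^{-ir}dr\ne0$. We only need $\psi$ to be of class $C^1$. For $w=(\omega,\zeta,b)\in\RR\times\RR^d\times\RR$, put $\psi_w(t,x)=\psi(\omega t+\zeta\cdot x+b)$. A network of width $n$ is a function
$$
\varphi_\theta=\sum_{j=1}^na_j\psi_{w_j},\qquad \theta=(a_j,w_j)_{j\le n},\quad a_j\in\RR^{1+d}.
$$
Let $\Pi$ be the law of $w$ under which $\omega\sim\cN(0,1)$, $\zeta\sim\cN(0,I_d/d)$ and $b$, uniform on $[0,2\pi)$, are independent. A network of infinite width is a function
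$$
\varphi_\fa=\int\fa(w)\psi_w\,\Pi(dw),\qquad \fa\in L^2(\Pi;\RR^{1+d}),
$$
and $\|\fa\|$ denotes the norm of $\fa$ in that space.

Throughout, $C$ denotes constants which depend only on $L$, $T$ and $\psi$. They may change from line to line, and they never depend on $d$ or $d'$.

\subsection{The algorithm and the main result}

Let $\Delta t=T/N_T$ and $t_l=l\Delta t$. A sample $S$ consists of $N$ independent copies $(X^i_l)_{l\le N_T}$ of $(X_{t_l})_{l\le N_T}$, with increments $\Delta W^i_l=X^i_{l+1}-X^i_l$. Given $v=(y,z)$, write $z^i_l=z(t_l,X^i_l)$ and $\beta^i_l=H_p(X^i_l,z^i_l)$. Starting from $\check\rho^i_0=\rho_0(X^i_0)$ and $\check Y^i_0=y(X^i_0)$, compute
\begin{equation}\label{eq:scheme}
\begin{aligned}
\check\rho^i_{l+1}&=\check\rho^i_l\exp\bigl(-\beta^i_l\cdot\Delta W^i_l-\tfrac12|\beta^i_l|^2\Delta t\bigr),\qquad
\check\mu_l=\frac1N\sum_{j=1}^N\check\rho^j_l\,\delta_{X^j_l},\\
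\check Y^i_{l+1}&=\check Y^i_l+\bigl(H(X^i_l,z^i_l)-F(X^i_l,\check\mu_l)\bigr)\Delta t+z^i_l\cdot\Delta W^i_l .
\end{aligned}
\end{equation}
The loss of the sample is
$$
\JJ_S(v)=\frac1N\sum_{i=1}^N|\check\cR^i(v)|^2,\qquad \check\cR^i(v)=\check Y^i_{N_T}-G(X^i_{N_T},\check\mu_{N_T}).
$$

\begin{algo}\label{algo}
Draw $w_1,\dots,w_n$ independently from $\Pi$ and set $a_1=\dots=a_n=0$. This defines $\theta_0$. For $m=0,\dots,M-1$, draw a new sample $S_m$ and set
$$
\theta_{m+1}=\theta_m-\frac\eta n\,\nabla_\theta\,\JJ_{S_m}(\varphi_\theta)\big|_{\theta=\theta_m}.
$$
Return $\varphi_{\theta_M}$.
\end{algo}

We call $\tau=M\eta$ the training time. Our main result is the following.

\begin{theorem}\label{thm:main}
There are an absolute constant $c$, and a constant $C$ depending only on $L$, $T$ and $\psi$, with the following property. Let $\eps,\delta\in(0,1)$, and let $R\ge1$ be such that
\begin{equation}\label{eq:R}
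\|\varphi_\fa-v^*\|^2\le\eps\quad\text{for some $\fa$ with }\|\fa\|\le R .
\end{equation}
Assume that
\begin{equation}\label{eq:param}
\tau\ge\frac{R^2+(2d)^C}{\eps},\qquad \min\bigl(n,\,N,\,N_T,\,1/\eta\bigr)\ge C\Bigl(\frac\tau\delta\Bigr)^{c}.
\end{equation}
Then, with probability at least $1-\delta$, the output $v=(y,z)$ of Algorithm~\ref{algo} satisfies
$$
J(v)+\|v-v^*\|^2+\|\mu^z-\mu^*\|_{\TV}^2\le C\eps .
$$
Moreover, condition \eqref{eq:R} always holds with $R=(2d/\eps)^{C/\eps}$.
\end{theorem}

One iteration takes $O(NN_T(nd+N))$ vector operations and evaluations of the coefficients and their derivatives. With parameters of the size given in \eqref{eq:param}, the total cost is therefore polynomial in $d$, $R$, $1/\eps$ and $1/\delta$. In all cases it is at most $(2d/\eps)^{C/\eps}\delta^{-C}$. The learned feedback $-H_p(x,z(t,x))$ is within $C\sqrt\eps$ of the equilibrium feedback in $L^2(dt\,\gamma_t(dx))$.

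\begin{remark}
The loss is not convex, even in the output weights. Take $d=1$, $F=0$, a constant $G$, and $H=H(p)$ with $H'(0)=0$. For $y=0$ and a constant $z=p$, we get $J=Tp^2+(TH(p)-G)^2$, which is strictly concave near $p=0$ if $GH''(0)>1$. The laziness of the hidden layer does not remove this difficulty.
\end{remark}

\begin{remark}
The constant $C$ grows at least exponentially with $L^2T$ in our proof, and we have not tried to optimize it. A growth of the type $d^{C/\eps}$ is known to be necessary for the approximation of general Lipschitz functions by random features \cite{HSSV}. We do not prove a lower bound for Algorithm~\ref{algo}.
\end{remark}

The second result does not depend on the architecture. The functions $\sigma_j$ below may be the outputs of the last hidden layer of a deep network, at any stage of its training.

\begin{theorem}\label{thm:critical}
There are a compact set $\BB\subset\VV$, which depends only on $d$ and $T$, and a number $\eps_0>0$, which depends only on $L$ and $T$, with the following property. Let $\sigma_1,\dots,\sigma_n$ be bounded Borel functions on $[0,T]\times\RR^d$, and let $\cS=\{\sum_ja_j\sigma_j: a_j\in\RR^{1+d}\}$. If $\dist(q,\cS)\le\eps_0$ for all $q\in\BB$, then every critical point $v$ of $J$ on $\cS$ satisfies
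$$
J(v)+\|v-v^*\|^2\le C\dist(v^*,\cS)^2 .
$$
\end{theorem}

\section{Proof of the main result}
\label{sec:proof}

The proof has four steps. We first show that the loss is equivalent to the squared error (Subsection~\ref{sub:stab}). We then prove the G\aa rding inequality (Subsection~\ref{sub:garding}), check that the network satisfies its hypothesis (Subsection~\ref{sub:approx}), and analyze the iterates (Subsection~\ref{sub:sgd}).

\subsection{Stability of the shooting problem}
\label{sub:stab}

We call \emph{additive functional} a random variable of the form
$$
\xi=\int_0^Ts(t,X_t)dt+\bar s(X_T).
$$
We say that it has \emph{size at most $r$} if it has such a representation with
$$
\EE\Bigl[\int_0^T|s(t,X_t)|^2dt+|\bar s(X_T)|^2+|\nabla\bar s(X_T)|^2\Bigr]\le r^2 ,
$$
the gradient being understood in the weak sense. For a Borel function $h(t,x,p)$ and $v=(y,z)\in\VV$, put
$$
\Phi_h(v)=y(X_0)+\int_0^Tz_t\cdot dW_t+\int_0^Th(t,X_t,z_t)dt .
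$$
The map $\Phi_0$ is a linear isometry from $\VV$ into $L^2(\PP)$. The set in Theorem~\ref{thm:critical} is
$$
\BB=\{v\in\VV:\ \Phi_0(v)\text{ is an additive functional of size at most }1\}.
$$
For a polynomial map $P$, let $|P|_1$ be the sum of the absolute values of the coefficients of all its components. The next lemma expresses the smoothing effect of the heat equation in a way that is uniform in $d$. It is proved in Appendix~\ref{app:hermite}.

\begin{lemma}\label{lem:B}
Every additive functional of finite size equals $\Phi_0(v)$ for some $v\in\VV$. The set $\BB$ is convex and compact, and $\|q\|\le C$ for $q\in\BB$. For every $q\in\BB$ and every integer $K\ge1$, there is a polynomial map $P:\RR^{1+d}\to\RR^{1+d}$, of degree at most $K$ in $x$ and of total degree at most $CK$, such that
$$
\|q-P\|\le CK^{-1/2},\qquad |P|_1\le(2Kd)^{CK}.
$$
\end{lemma}

\begin{lemma}\label{lem:bsde}
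Let $h$ be $L$-Lipschitz in $p$, with $h(t,x,0)=0$. Then
\begin{equation}\label{eq:bsde}
C^{-1}\|v-v'\|\le\|\Phi_h(v)-\Phi_h(v')\|_2\le C\|v-v'\|,\qquad v,v'\in\VV .
\end{equation}
If $\xi$ is an additive functional of size at most $r$, there is a unique $v=\Phi_h^{-1}(\xi)\in\VV$ with $\Phi_h(v)=\xi$, and $v\in Cr\BB$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:bsde} is immediate. The process $y(X_0)+\int_0^tz\cdot dW+\int_0^th\,ds$ solves the BSDE with driver $-h$ and terminal value $\Phi_h(v)$. So the lower bound is the standard stability estimate for Lipschitz BSDEs \cite[Proposition 2.1]{EPQ}, whose constant depends only on $L$ and $T$. By Lemma~\ref{lem:B}, the Picard iterates for the BSDE with terminal value $\xi$, given by $\Phi_0(v^{k+1})=\xi-\int_0^Th(t,X_t,z^k_t)dt$ and $v^0=0$, lie in $\VV$. They converge \cite[Section 2.1]{EPQ}, and their limit is the required $v$. Finally, \eqref{eq:bsde} with $v'=0$ gives $\|v\|\le Cr$. Hence $\Phi_0(v)=\xi-\int_0^Th\,dt$ has size at most $Cr$.
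\end{proof}

We now collect some facts about the population. Write
$$
\beta^z_t=H_p(X_t,z_t),\qquad \PP^z=\rho^z_T\,\PP,\qquad W^z_t=W_t+\int_0^t\beta^z_sds ,
$$
and let $\EE^z$ be the expectation under $\PP^z$. Then $W^z$ is a Wiener process under $\PP^z$, and $\mu^z_t$ is the law of $X_t$ under $\PP^z$. Since $\rho_0$ and $\beta^z$ are bounded by $L$, we have $\|\rho^z_t\|_p\le C_p$ for every finite $p$. Applying $|e^a-e^b|\le(e^a+e^b)|a-b|$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:tv}
\|\mu^z-\mu^{z'}\|_{\TV}\le\EE|\rho^z_T-\rho^{z'}_T|\le C\|v-v'\| .
\end{equation}
For any $v'\in\VV$, the integral $\int z'_t\cdot dW^z_t$ is a $\PP^z$-martingale, because
$$
\EE^z\Bigl(\int_0^T|z'_t|^2dt\Bigr)^{1/2}\le\|\rho^z_T\|_2\|v'\|<\infty .
$$

For a flow $\mu$ of probability measures and a flow $\nu$ of signed measures, put
\begin{align*}
\cC(\mu)&=\int_0^TF(X_t,\mu_t)dt+G(X_T,\mu_T),\\
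\cC'_\mu[\nu]&=\int_0^TF'(X_t,\mu_t)[\nu_t]dt+G'(X_T,\mu_T)[\nu_T].
\end{align*}
Here $F'(x,\mu)[\nu]=\partial_2f(x,\int\kappa(x,\cdot)d\mu)\cdot\int\kappa(x,\cdot)d\nu$, and $G'$ is defined in the same way. By (A2), the functions $F'(\cdot,\mu)[\nu]$ and $G'(\cdot,\mu)[\nu]$ are bounded and Lipschitz, with constants $C\|\nu\|_{\TV}$. Integrating along a segment of flows, we see that
\begin{equation}\label{eq:cost}
\begin{gathered}
\cC(\mu),\quad \cC'_\mu[\nu],\quad \cC(\mu)-\cC(\mu')\quad\text{have sup norm and size at most}\\
C,\quad C\|\nu\|_{\TV},\quad C\|\mu-\mu'\|_{\TV},\quad\text{respectively.}
\end{gathered}
\end{equation}
With this notation, $\cR(v)=\Phi_H(v)-\cC(\mu^z)$. In particular,
\begin{equation}\label{eq:Rlip}
\|\cR(0)\|_2\le C,\qquad \|\cR(v)-\cR(v')\|_2\le C\|v-v'\| .
\end{equation}

\begin{proposition}\label{prop:stab}
The loss $J$ has a unique zero $v^*$. It belongs to $C\BB$, and
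$$
\|v-v^*\|^2+\|\mu^z-\mu^*\|_{\TV}^2\le CJ(v),\qquad v\in\VV .
$$
\end{proposition}

\begin{proof}
The map $v\mapsto v^\sharp=\Phi_H^{-1}(\cC(\mu^z))$ is continuous and takes its values in $C\BB$, by Lemma~\ref{lem:bsde}, \eqref{eq:tv} and \eqref{eq:cost}. Schauder's theorem gives a fixed point $v^*\in C\BB$, which is a zero of $J$. Uniqueness will follow from the estimate.

Fix $v$, and write $\mu=\mu^z$ and $\mu^\sharp=\mu^{z^\sharp}$. Since $\cR(v)=\Phi_H(v)-\Phi_H(v^\sharp)$, we have
\begin{equation}\label{eq:sharp}
\|v-v^\sharp\|+\|\mu-\mu^\sharp\|_{\TV}\le CJ(v)^{1/2}.
\end{equation}
If $\kappa=0$, then $v^\sharp=v^*$ and we are done. Otherwise, let
$$
\xi=\cC(\mu)-\cC(\mu^*)=\Phi_H(v^\sharp)-\Phi_H(v^*),
$$
and let $\mathcal D_t(p,p')=H(X_t,p)-H(X_t,p')-H_p(X_t,p')\cdot(p-p')$. We use the superscripts $\sharp$ and $*$ for the objects associated with $z^\sharp$ and $z^*$. Taking expectations gives
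\begin{align*}
\EE^\sharp\xi&=\int(y^\sharp-y^*)d\mu_0-\EE^\sharp\int_0^T\mathcal D_t(z^*_t,z^\sharp_t)dt,\\
\EE^*\xi&=\int(y^\sharp-y^*)d\mu_0+\EE^*\int_0^T\mathcal D_t(z^\sharp_t,z^*_t)dt .
\end{align*}
Since $H$ is convex in $p$ with an $L$-Lipschitz gradient, both $\mathcal D_t$ terms are at least $|\beta^\sharp_t-\beta^*_t|^2/(2L)$. By Pinsker's inequality,
$$
\|\mu^\sharp-\mu^*\|_{\TV}^2\le\EE^\sharp\int_0^T|\beta^\sharp_t-\beta^*_t|^2dt\le2L\,(\EE^*-\EE^\sharp)[\xi].
$$
Monotonicity means that $(\EE^*-\EE^\sharp)[\cC(\mu^\sharp)-\cC(\mu^*)]\le0$. Therefore
$$
\|\mu^\sharp-\mu^*\|_{\TV}^2\le2L\,(\EE^*-\EE^\sharp)[\cC(\mu)-\cC(\mu^\sharp)]\le C\|\mu-\mu^\sharp\|_{\TV}\|\mu^\sharp-\mu^*\|_{\TV},
$$
where we used that the last expectations only involve the marginals of $X$. With \eqref{eq:sharp}, this gives $\|\mu-\mu^*\|_{\TV}\le CJ(v)^{1/2}$. Then $\|v^\sharp-v^*\|\le C\|\xi\|_2\le CJ(v)^{1/2}$, and \eqref{eq:sharp} completes the proof.
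\end{proof}

\subsection{A G\aa rding inequality for the loss}
\label{sub:garding}

Fix $v=(y,z)\in\VV$. For a direction $u=(u^y,u^z)\in\VV$, define
$$
I^u_t=\int_0^tH_{pp}(X_s,z_s)u^z_s\cdot dW^z_s,\qquad \nu^u_t(dx)=-\EE^z[I^u_t;X_t\in dx].
$$
Then $\|\nu^u\|_{\TV}\le\sup_t\|\rho^z_t\|_2\|I^u_t\|_2\le C\|u\|$. Let $\Phi_\beta$ denote the linear map $\Phi_h$ associated with $h(t,x,p)=H_p(x,z(t,x))\cdot p$. Thus $\Phi_\beta(u)=u^y(X_0)+\int_0^Tu^z_t\cdot dW^z_t$. We set
\begin{equation}\label{eq:DR}
D\cR(v)[u]=\Phi_\beta(u)-\cC'_{\mu^z}[\nu^u],\qquad DJ(v)[u]=2\,\EE\bigl[\cR(v)\,D\cR(v)[u]\bigr].
\end{equation}
These expressions are linear in $u$, and
\begin{equation}\label{eq:DRbound}
\|D\cR(v)[u]\|_2\le C\|u\| .
\end{equation}
By Lemma~\ref{lem:tech}(i) below, they are the derivatives of $\cR$ and $J$ in every bounded direction.

The following lemma solves the linearized game around an arbitrary $v$. No regularity of $v$ enters the bound.

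\begin{lemma}\label{lem:linear}
Let $v\in\VV$, and let $\xi$ be an additive functional of size at most $r$. There is $q\in Cr\BB$ such that $D\cR(v)[q]=\xi$.
\end{lemma}

\begin{proof}
Let $q_1=\Phi_\beta^{-1}(\xi)$, so that $q_1\in Cr\BB$ and $\|q_1\|\le Cr$. If $\kappa=0$, we take $q=q_1$. Otherwise, write $\cC'=\cC'_{\mu^z}$ and $\xi_1=\cC'[\nu^{q_1}]$. By \eqref{eq:cost}, $\xi_1$ has sup norm and size at most $Cr$. It is enough to find $q_2\in Cr\BB$ with
\begin{equation}\label{eq:q2}
\Phi_\beta(q_2)=\xi_1+\cC'[\nu^{q_2}],
\end{equation}
since $q=q_1+q_2$ then solves the equation.

Let $\cH=L^2(dt\,\mu^z_t(dx);\RR^d)$ and $\Sigma(t,x)=H_{pp}(x,z(t,x))^{1/2}$. For a bounded additive functional $\xi'$ of finite size, let $Z\xi'$ be the second component of $\Phi_\beta^{-1}(\xi')$. It is the integrand of the bounded $\PP^z$-martingale closed by $\xi'$. Hence
\begin{equation}\label{eq:Z}
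\|Z\xi'\|_\cH\le\|\xi'\|_\infty,\qquad \langle Z\xi',\chi\rangle_\cH=\EE^z\Bigl[\xi'\int_0^T\chi_t\cdot dW^z_t\Bigr]\quad(\chi\in\cH).
\end{equation}
For $\chi\in\cH$, define
$$
\nu_t(\chi)(dx)=-\EE^z\Bigl[\int_0^t\Sigma_s\chi_s\cdot dW^z_s\,;X_t\in dx\Bigr],\qquad \cA\chi=-\Sigma\,Z\,\cC'[\nu(\chi)].
$$
We have $\|\nu(\chi)\|_{\TV}\le C\|\chi\|_\cH$, so $\cA$ is a bounded linear operator on $\cH$. Writing $\nu=\nu(\chi)$, we deduce from \eqref{eq:Z} that
$$
\langle\cA\chi,\chi\rangle_\cH=\int_0^T\!\!\int F'(x,\mu^z_t)[\nu_t]\,\nu_t(dx)\,dt+\int G'(x,\mu^z_T)[\nu_T]\,\nu_T(dx).
$$
We claim that this is nonnegative. Each $\nu_t$ has zero mass and a density with respect to $\mu^z_t$. If that density is bounded, apply monotonicity to $\mu^z_t+\lambda\nu_t$ and $\mu^z_t$, divide by $\lambda^2$ and let $\lambda\to0$. The general case follows by approximation in total variation.

By the Lax--Milgram lemma, there is $\chi\in\cH$ with $\chi+\cA\chi=\Sigma Z\xi_1$ and $\|\chi\|_\cH\le\|\Sigma Z\xi_1\|_\cH\le Cr$. Define
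$$
q_2=\Phi_\beta^{-1}\bigl(\xi_1+\cC'[\nu(\chi)]\bigr).
$$
Then $q_2\in Cr\BB$ by Lemma~\ref{lem:bsde} and \eqref{eq:cost}. Moreover, $\Sigma q_2^z=\Sigma Z\xi_1-\cA\chi=\chi$ in $\cH$. Therefore $\nu^{q_2}=\nu(\chi)$, and \eqref{eq:q2} holds.
\end{proof}

We can now describe the Newton direction.

\begin{lemma}\label{lem:newton}
For every $v\in\VV$, there is $q\in CJ(v)^{1/2}\,\BB$ such that
$$
D\cR(v)[v-v^*+q]=\cR(v).
$$
\end{lemma}

\begin{proof}
We have $\cR(v)=\cR(v)-\cR(v^*)$. When we subtract $D\cR(v)[v-v^*]$, the initial values and the stochastic integrals cancel, and there remains
$$
\xi=\int_0^T\bigl(H(X_t,z_t)-H(X_t,z^*_t)-\beta^z_t\cdot(z_t-z^*_t)\bigr)dt-\bigl(\cC(\mu^z)-\cC(\mu^*)\bigr)+\cC'_{\mu^z}[\nu^{v-v^*}].
$$
The integrand is a function of $(t,X_t)$ bounded by $2L|z_t-z^*_t|$. By \eqref{eq:tv}, \eqref{eq:cost} and Proposition~\ref{prop:stab}, $\xi$ is an additive functional of size at most $C\|v-v^*\|\le CJ(v)^{1/2}$. Lemma~\ref{lem:linear} provides $q$.
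\end{proof}

Let $E$ be a Euclidean space and $\cT:E\to\VV$ a linear map. For $A\in E$, define $\nabla J(A)\in E$ by $\langle\nabla J(A),U\rangle=DJ(\cT A)[\cT U]$ for all $U\in E$. The next inequality is the core of the paper.

\begin{proposition}\label{prop:garding}
There are $\eps_0>0$ and $C_1\ge1$, depending only on $L$ and $T$, with the following property. Assume that, for some $\Lambda$,
\begin{equation}\label{eq:resolve}
\text{every $q\in\BB$ is within distance $\eps_0$ of $\cT U$ for some $U$ with $\|U\|\le\Lambda$.}
\end{equation}
Then, for all $A,\tilde A\in E$,
\begin{equation}\label{eq:garding}
\langle\nabla J(A),A-\tilde A\rangle\ge\tfrac12J(\cT A)-C_1\Lambda^2\|\nabla J(A)\|^2-C_1\|\cT\tilde A-v^*\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $v=\cT A$ and $J=J(v)$, and take $q$ from Lemma~\ref{lem:newton}. By \eqref{eq:resolve} and scaling, there is $U$ with $\|U\|\le C\Lambda\sqrt J$ and $\|\cT U-q\|\le C\eps_0\sqrt J$. We write
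$$
\cT(A-\tilde A+U)=(v-v^*+q)+(v^*-\cT\tilde A)+(\cT U-q).
$$
Lemma~\ref{lem:newton} and \eqref{eq:DRbound} give
$$
\langle\nabla J(A),A-\tilde A+U\rangle\ge2J-C\sqrt J\,\|\cT\tilde A-v^*\|-C\eps_0J .
$$
Fix $\eps_0$ so that the last term is at most $J/2$ in absolute value. The right-hand side is then at least $J-C\|\cT\tilde A-v^*\|^2$. Finally,
$$
\langle\nabla J(A),U\rangle\le C\Lambda\sqrt J\,\|\nabla J(A)\|\le\tfrac12J+C\Lambda^2\|\nabla J(A)\|^2. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Take $\cT(a_1,\dots,a_n)=\sum_ja_j\sigma_j$. Since $\cS$ is finite dimensional and $\BB$ is bounded, \eqref{eq:resolve} holds with some finite $\Lambda$. At a critical point we have $\nabla J(A)=0$, so \eqref{eq:garding} gives $J(v)\le2C_1\|\cT\tilde A-v^*\|^2$ for every $\tilde A$. We conclude by Proposition~\ref{prop:stab}.
\end{proof}

\subsection{Approximation of the set $\BB$ by neural networks}
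\label{sub:approx}

Both the Newton corrections and the solution $v^*$ lie in multiples of $\BB$. A single approximation result therefore serves for both.

\begin{proposition}\label{prop:approx}
For every integer $K\ge1$ and every $q\in\BB$, there is $\fa$ such that $\|\varphi_\fa-q\|\le CK^{-1/2}$ and $\|\fa\|\le(2Kd)^{CK}$.
\end{proposition}

\begin{proof}
Put $\hat x=(t,x/\sqrt d)$ and $\hat w=(\omega,\sqrt d\,\zeta)$. Under $\Pi$, $\hat w$ is a standard Gaussian vector, and $\psi_w(t,x)=\psi(\hat w\cdot\hat x+b)$. Let $\He_\alpha$ be the monic Hermite polynomials, for which $\int\He_\alpha(\hat w)\He_{\alpha'}(\hat w)d\Pi=\alpha!\,\mathbf 1_{\alpha=\alpha'}$. We use the identities
$$
\int\He_\alpha(\hat w)e^{i\hat w\cdot\hat x}d\Pi=(i\hat x)^\alpha e^{-|\hat x|^2/2},\qquad \frac1{2\pi}\int_0^{2\pi}\psi(r+b)e^{-ib}db=\hat\psi_1e^{ir}.
$$
They show that, for a real polynomial map $Q(\hat x)=\sum_\alpha Q_\alpha\hat x^\alpha$, the function
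$$
\fa(w)=\operatorname{Re}\Bigl(\hat\psi_1^{-1}e^{-ib}\sum_\alpha i^{-|\alpha|}Q_\alpha\He_\alpha(\hat w)\Bigr)
$$
satisfies
\begin{equation}\label{eq:fock}
\varphi_\fa=Q(\hat x)e^{-|\hat x|^2/2},\qquad \|\fa\|\le C\sqrt{(\deg Q)!}\;|Q|_1 .
\end{equation}

Let $P$ be given by Lemma~\ref{lem:B}. Writing it in the variable $\hat x$ multiplies $|P|_1$ by at most $d^{K/2}$. For an integer $K_1$, take
$$
Q=P\sum_{j\le K_1}\frac{(|\hat x|^2/2)^j}{j!}.
$$
Then $\varphi_\fa=P\,(1-\pi)$, where $\pi(t,x)$ is the probability that a Poisson variable with mean $|\hat x|^2/2$ exceeds $K_1$. For $\lambda>0$ we have $\pi\le e^{-\lambda K_1}\exp((e^\lambda-1)|\hat x|^2/2)$. Choose $\lambda$ so that $4(e^\lambda-1)(1+T)=1/2$. Then, for all $t\le T$,
$$
\EE\,\pi(t,X_t)^4\le Ce^{-4\lambda K_1}\Bigl(1-\frac1{2d}\Bigr)^{-d/2}\le Ce^{-4\lambda K_1}.
$$
A polynomial of degree at most $K$ in a Gaussian vector has $L^4$ norm at most $3^{K/2}$ times its $L^2$ norm \cite[Theorem 5.10]{Janson}. By Minkowski's inequality, this remains true for vector valued polynomials. Applying it at each time, we get
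$$
\|P\pi\|\le C3^{K/2}e^{-\lambda K_1}\|P\|.
$$
Since $\|P\|\le C$, this is at most $K^{-1/2}$ for some $K_1\le CK$. For this choice, $\deg Q\le CK$. The norm $|\cdot|_1$ is submultiplicative, so $|Q|_1\le e(1+d)^{K_1}d^{K/2}(2Kd)^{CK}$. The result follows from \eqref{eq:fock}.
\end{proof}

We now pass to finite width. It is convenient to use the variables $A_j=na_j$, and the norms
$$
\|A\|^2=\frac1n\sum_j|A_j|^2,\qquad \|\mathbf w\|^2=\frac1n\sum_j|w_j|^2,\qquad \mathbf w=(w_j)_{j\le n}.
$$
Then $\varphi_\theta=\cT_{\mathbf w}A$, where $\cT_{\mathbf w}A=\frac1n\sum_jA_j\psi_{w_j}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:T}
\sup|\cT_{\mathbf w}A|\le C\|A\|,\quad \operatorname{Lip}(\cT_{\mathbf w}A)\le C\|A\|\|\mathbf w\|,\quad \|\cT_{\mathbf w}A-\cT_{\mathbf w'}A\|\le C\sqrt d\,\|A\|\|\mathbf w-\mathbf w'\| .
\end{equation}

\begin{lemma}\label{lem:width}
Let $\mathbf w_0$ be the initial hidden weights. With probability at least $1-\delta/2$, we have $\|\mathbf w_0\|^2\le C/\delta$ and the following property. For every $\fa$ there is $A$, with $\|A\|\le\|\fa\|$, such that
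$$
\|\cT_{\mathbf w}A-\varphi_\fa\|\le C(d/\delta)^{1/2}n^{-1/4}\|\fa\|\qquad\text{whenever }\|\mathbf w-\mathbf w_0\|\le n^{-1/4}.
$$
\end{lemma}

\begin{proof}
The first bound follows from Markov's inequality, because $\int|w|^2d\Pi\le C$. Let $\cT_\Pi\fa=\varphi_\fa$ and $\cT_0=\cT_{\mathbf w_0}$. The operators $\cT_\Pi\cT_\Pi^*$ and $\cT_0\cT_0^*$ act on each of the $1+d$ components separately, as integral operators. Their kernels are $\int\psi_w\otimes\psi_w\,d\Pi$ and its empirical version. The reference measure is $\delta_0\otimes\gamma_0$ for the first component, and $dt\,\gamma_t(dx)$ for all the others. The operator norm $\varrho$ of their difference is thus bounded by the sum of two Hilbert--Schmidt norms, and $\EE\varrho\le Cn^{-1/2}$. So $\varrho\le C\delta^{-1}n^{-1/2}$ with probability at least $1-\delta/4$.

By duality, the distance from $\varphi_\fa$ to the compact convex set $\{\cT_0A:\|A\|\le\|\fa\|\}$ equals
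$$
\sup_{\|u\|\le1}\bigl(\langle\cT_\Pi^*u,\fa\rangle-\|\fa\|\|\cT_0^*u\|\bigr)\le\|\fa\|\sup_{\|u\|\le1}\bigl(\|\cT_\Pi^*u\|-\|\cT_0^*u\|\bigr)\le\|\fa\|\sqrt\varrho .
$$
The last estimate in \eqref{eq:T} accounts for the change from $\mathbf w_0$ to $\mathbf w$.
\end{proof}

\subsection{Stochastic gradient descent}
\label{sub:sgd}

We need the following estimates, proved in Appendix~\ref{app:tech}. Here $D\JJ_S(v)[u]$ is the derivative of $\JJ_S$ at $v$ in the direction $u$, and $\|u\|_\infty$ is the sup norm of $u$.

\begin{lemma}\label{lem:tech}
Let $v$ and $u$ be Borel functions from $[0,T]\times\RR^d$ to $\RR^{1+d}$, and let $B\ge1$.
\begin{itemize}
\item[(i)] If $v\in\VV$ and $u$ is bounded, then $\|\cR(v+u)-\cR(v)-D\cR(v)[u]\|_2\le C\|u\|_\infty^2$. Consequently,
$$
\bigl|J(v+u)-J(v)-DJ(v)[u]\bigr|\le C\bigl(1+J(v)^{1/2}\bigr)\|u\|_\infty^2 .
$$
\item[(ii)] If $|v|\le B$, then $\|D\JJ_S(v)[u]\|_2\le CB\max_l\|u(t_l,X_{t_l})\|_8$.
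\item[(iii)] If $v$ and $u$ are bounded by $B$ and $B$-Lipschitz in $(t,x)$, then
$$
\bigl|\EE D\JJ_S(v)[u]-DJ(v)[u]\bigr|\le CB^3\bigl(\sqrt{d\,\Delta t}+N^{-1/2}\bigr).
$$
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion follows from $v^*\in C\BB$ and Proposition~\ref{prop:approx} with $K=\lceil C/\eps\rceil$. We prove the error bound in three steps.

\smallskip\noindent\textbf{Step 1: the inequality along the training.}
Apply Proposition~\ref{prop:approx} with a fixed $K$ for which the error is at most $\eps_0/2$, and let $\Lambda=(2Kd)^{CK}$ be the corresponding bound on $\|\fa\|$. If the constant in \eqref{eq:param} is large enough, then
$$
\eps\tau\ge R^2+\Lambda^2,\qquad \tau\ge d .
$$
In this proof, $\cP$ denotes quantities bounded by $C(\tau/\delta)^{c'}$ for some absolute constant $c'$. Each smallness requirement below has the form $\cP\le\min(n,N,N_T,1/\eta)$, so it follows from \eqref{eq:param} when $c$ and $C$ are large enough.

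We condition on $\mathbf w_0$ in the event of Lemma~\ref{lem:width}. That lemma and \eqref{eq:R} give $\tilde A$ with $\|\tilde A\|\le R$ such that, whenever $\|\mathbf w-\mathbf w_0\|\le n^{-1/4}$, the map $\cT_{\mathbf w}$ satisfies \eqref{eq:resolve} and $\|\cT_{\mathbf w}\tilde A-v^*\|^2\le4\eps$.

Let $(A_m,\mathbf w_m)$ be the iterates, and put $v_m=\cT_{\mathbf w_m}A_m$ and $J_m=J(v_m)$. Define $g_m$ and $\bar g_m$ by
$$
\langle g_m,U\rangle=D\JJ_{S_m}(v_m)[\cT_{\mathbf w_m}U],\qquad \langle\bar g_m,U\rangle=DJ(v_m)[\cT_{\mathbf w_m}U].
$$
The $j$th entry of $g_m$ is the gradient of the sample loss with respect to $a_j$. Hence Algorithm~\ref{algo} gives $A_{m+1}=A_m-\eta g_m$. Let $B=C_3\sqrt\tau$, with a constant $C_3$ fixed in Step 3. Let $m^*$ be the first $m$ such that $\|A_m\|>B$ or $\|\mathbf w_m-\mathbf w_0\|>n^{-1/4}$, or $m^*=M$ if there is no such $m\le M$. For $m<m^*$, Proposition~\ref{prop:garding} yields
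\begin{equation}\label{eq:key}
\langle\bar g_m,A_m-\tilde A\rangle\ge\tfrac12J_m-C_1\Lambda^2\|\bar g_m\|^2-4C_1\eps .
\end{equation}

\smallskip\noindent\textbf{Step 2: the error terms.}
Let $\EE_m$ be the expectation given the past before $S_m$ is drawn. For $m<m^*$, \eqref{eq:T} shows that $v_m$ is bounded by $\cP$ and $\cP$-Lipschitz, and that the same holds for $\cT_{\mathbf w_m}U$ when $\|U\|\le1$. Also $J_m+\|\bar g_m\|\le\cP$, by \eqref{eq:Rlip} and \eqref{eq:DRbound}. We apply Lemma~\ref{lem:tech}(ii) to the derivative of $\varphi_\theta$ with respect to each parameter. For a coordinate of $a_j$, this derivative is bounded by $C$. For a coordinate of $w_j$, its $L^8$ norm is at most $C|a_j|=C|A_j|/n$. Together with Lemma~\ref{lem:tech}(iii), this gives
$$
\EE_m\|g_m\|^2\le\cP,\qquad \EE_m\|\mathbf w_{m+1}-\mathbf w_m\|\le\frac{\cP\eta}{n^2},\qquad \|\EE_mg_m-\bar g_m\|\le\cP\bigl(N_T^{-1/2}+N^{-1/2}\bigr).
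$$
Put $\lambda_m=C_1\Lambda^2+m\eta/2$, which is at most $\cP$ for $m\le M$, and
$$
e_m=\eta\,\langle g_m-\bar g_m,\ A_m-\tilde A+\lambda_{m+1}\bar g_m\rangle .
$$
Consider the three random variables
$$
E_1=\sum_{m<m^*}\eta^2\|g_m\|^2,\qquad E_2=\sum_{m<m^*}\|\mathbf w_{m+1}-\mathbf w_m\|,\qquad E_3=\max_{k\le m^*}\Bigl|\sum_{m<k}e_m\Bigr| .
$$
We split $e_m$ into its conditional mean and a martingale difference, and use Doob's inequality. Since $M\eta=\tau$, we obtain
\begin{equation}\label{eq:errors}
\EE E_1\le\cP\eta,\qquad \EE E_2\le\cP n^{-2},\qquad \EE E_3\le\cP\bigl(\eta^{1/2}+N_T^{-1/2}+N^{-1/2}\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 3: a Lyapunov function.}
Define
$$
\cL_m=\tfrac12\|A_m-\tilde A\|^2+\lambda_mJ_m .
$$
Suppose that $E_1\le1$ and $E_2\le n^{-1/4}$, and let $m<m^*$. Then $\|A_{m+1}\|\le B+1$. We first change $A_m$ into $A_{m+1}$, using Lemma~\ref{lem:tech}(i). We then change $\mathbf w_m$ into $\mathbf w_{m+1}$, using \eqref{eq:Rlip} and \eqref{eq:T}. This gives
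$$
J_{m+1}\le J_m-\eta\langle\bar g_m,g_m\rangle+\cP\bigl(\eta^2\|g_m\|^2+\|\mathbf w_{m+1}-\mathbf w_m\|\bigr).
$$
Therefore
\begin{align*}
\cL_{m+1}-\cL_m\le{}&\eta\Bigl(\tfrac12J_m-\lambda_{m+1}\|\bar g_m\|^2-\langle\bar g_m,A_m-\tilde A\rangle\Bigr)\\
&-e_m+\cP\bigl(\eta^2\|g_m\|^2+\|\mathbf w_{m+1}-\mathbf w_m\|\bigr).
\end{align*}
By \eqref{eq:key} and $\lambda_{m+1}\ge C_1\Lambda^2$, the first term on the right is at most $4C_1\eps\eta$. Summing over $m$, we get
$$
\cL_{m^*}\le\cL_0+4C_1\eps\tau+\cP(E_1+E_2)+E_3 .
$$
By \eqref{eq:errors}, \eqref{eq:param} and Markov's inequality, with conditional probability at least $1-\delta/2$ we have
$$
E_1\le1,\qquad E_2\le n^{-1/4},\qquad \cP(E_1+E_2)+E_3\le1 .
$$
Since $A_0=0$, we have $\cL_0\le R^2/2+C_1\Lambda^2J(0)\le C\eps\tau$. On this event, then, $\cL_{m^*}\le C_2\eps\tau$, where $C_2$ does not depend on $C_3$. Choose $C_3=1+\sqrt{2C_2}$. Then
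$$
\|A_{m^*}\|\le R+\sqrt{2C_2\eps\tau}\le B,\qquad \|\mathbf w_{m^*}-\mathbf w_0\|\le E_2\le n^{-1/4}.
$$
Neither stopping condition holds at $m^*$, so $m^*=M$. Hence $\frac\tau2J_M\le\cL_M\le C_2\eps\tau$, that is, $J_M\le2C_2\eps$. Proposition~\ref{prop:stab} gives the other two bounds.
\end{proof}

\section{Conclusion}
\label{sec:concl}

For the equations considered here, the lack of convexity of the deep BSDE loss costs only a term polynomial in the dimension, and this term does not depend on the weights needed to approximate the solution. All the superpolynomial dependence on the accuracy in Theorem~\ref{thm:main} comes from that approximation, through the number $R$.

Three questions remain open. The first concerns drivers which depend nonlinearly on $Y$, and forward equations which depend on $Y$, as in the Pontryagin system. The Newton direction then depends on the whole path, and a network with input $(t,X_t)$ cannot represent it. We do not know whether the loss has spurious local minima in that case. The second is common noise, which raises a similar difficulty through the conditional law of the population. The third is the regime in which the hidden weights move substantially. Theorem~\ref{thm:critical} still applies there, but one would have to show that the training preserves the resolution of the last hidden layer.

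\appendix

\section{Proof of Lemma~\ref{lem:B}}
\label{app:hermite}

For a multi-index $\alpha\in\mathbb N^d$, put $e_\alpha(t,x)=\He_\alpha(x/\sqrt{1+t})/\sqrt{\alpha!}$, and write $k=|\alpha|$. We use three classical facts.
\begin{itemize}
\item The functions $e_\alpha(t,\cdot)$ form an orthonormal basis of $L^2(\gamma_t)$.
\item Their gradients are orthogonal in $L^2(\gamma_t;\RR^d)$, with squared norms $k/(1+t)$.
\item The function $\bar e_\alpha=(1+t)^{k/2}e_\alpha$ is a polynomial of total degree $k$ in $(t,x)$, and $(\partial_t+\frac12\Delta)\bar e_\alpha=0$.
\end{itemize}

Consider an additive functional $\xi$ of size at most $1$. Expand $s=\sum_\alpha s_\alpha(t)e_\alpha$ and $\bar s=\sum_\alpha\bar s_\alpha e_\alpha(T,\cdot)$, and put
$$
n_\alpha^2=\|s_\alpha\|_{L^2(0,T)}^2+(1+k)\bar s_\alpha^2,\qquad\text{so that}\qquad\sum_\alpha n_\alpha^2\le C .
$$
Define
$$
D_\alpha(t)=\Bigl(\frac{1+t}{1+T}\Bigr)^{k/2}\bar s_\alpha+\int_t^T\Bigl(\frac{1+t}{1+r}\Bigr)^{k/2}s_\alpha(r)dr,
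$$
and
$$
q=\Bigl(\sum_\alpha D_\alpha(0)e_\alpha(0,\cdot),\ \sum_\alpha D_\alpha\nabla e_\alpha\Bigr).
$$
For finite sums, It\^o's formula gives $\Phi_0(q)=\xi$. The general case follows because $\Phi_0$ is an isometry. In particular, $\|q\|=\|\xi\|_2\le C$. The set $\BB$ is the image of the unit ball of a Hilbert space under the bounded linear map $(s,\bar s)\mapsto q$, so it is convex and closed. Its compactness will follow from the approximation by polynomials.

For $t\le r\le T$, we have $(1+t)/(1+r)\le e^{-(r-t)/(1+T)}$. For $k\ge1$, the Cauchy--Schwarz inequality and Young's inequality for convolutions give
$$
D_\alpha(0)^2\le\frac{Cn_\alpha^2}{k},\qquad \|D_\alpha\|_{L^2(0,T)}\le\frac{Cn_\alpha}{k}.
$$
The terms with $k>K$ therefore contribute at most $C/K$ to $\|q\|^2$. Since $D_\alpha'=\frac{k}{2(1+t)}D_\alpha-s_\alpha$, we also have $\|D_\alpha\|_{H^1(0,T)}\le Cn_\alpha$.

It remains to approximate the terms with $1\le k\le K$ in the time variable. Let $p_\alpha$ be the projection of $D_\alpha$ in $L^2(0,T)$ onto the polynomials of degree at most $K$. Jackson's inequality and the expansion in Legendre polynomials give
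$$
\|D_\alpha-p_\alpha\|_{L^2(0,T)}\le Cn_\alpha/K,\qquad |p_\alpha|_1\le C^K .
$$
The function $(1+t)^{-k/2}$ is holomorphic and bounded by $2^{K/2}$ in the disc with center $T$ and radius $T+\frac12$. By Cauchy's estimates, it has a Taylor polynomial $r_k$ at $T$, of degree at most $CK$, such that
$$
\sup_{t\in[0,T]}\bigl|(1+t)^{k/2}r_k(t)-1\bigr|\le1/K,\qquad |r_k|_1\le C^K .
$$
Define
$$
P=\Bigl(\sum_{|\alpha|\le K}D_\alpha(0)e_\alpha(0,\cdot),\ \sum_{1\le|\alpha|\le K}p_\alpha\,r_{|\alpha|}\,\nabla\bar e_\alpha\Bigr).
$$
By orthogonality,
$$
\|q-P\|^2\le\frac CK+\sum_{1\le|\alpha|\le K}k\,\bigl\|D_\alpha-(1+t)^{k/2}r_kp_\alpha\bigr\|_{L^2(0,T)}^2\le\frac CK+\frac C{K^2}\sum_{|\alpha|\le K}k\,n_\alpha^2\le\frac CK .
$$
The degrees of $P$ are as stated. There are at most $(d+1)^K$ multi-indices with $|\alpha|\le K$. For each of them, the explicit form of the Hermite polynomials gives $|\bar e_\alpha|_1+|\nabla\bar e_\alpha|_1\le(CK)^{K+1}$. Hence $|P|_1\le(2Kd)^{CK}$. \qed

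\section{Proof of Lemma~\ref{lem:tech}}
\label{app:tech}

We repeatedly use the following consequence of the Burkholder--Davis--Gundy inequality. For $p\ge2$ and an adapted process $U$ with values in $\RR^d$,
$$
\Bigl\|\int_0^tU_s\cdot dW_s\Bigr\|_p\le C_p\sup_s\|U_s\|_p .
$$
The constant does not depend on $d$, because the integral is scalar. The weights $\rho^z_t$ and $\check\rho^i_l$ have moments of all orders, bounded in terms of $L$ and $T$.

\smallskip\noindent\textbf{Proof of (i).}
By (A1), the Taylor remainder of $H$ is at most $L|u|^2$. The difference $\Delta\beta=\beta^{z+u^z}-\beta^z$ satisfies $|\Delta\beta|\le L|u|$ and $|\Delta\beta-H_{pp}u^z|\le L|u|^2$. We have $\rho^{z+u^z}_t=\rho^z_te^{\Gamma_t}$, where
$$
\Gamma_t=-\int_0^t\Delta\beta_s\cdot dW^z_s-\frac12\int_0^t|\Delta\beta_s|^2ds .
$$
Since also $|\Delta\beta|\le2L$, we get $\|\Gamma_t\|_4\le C\|u\|_\infty$ and $\|\Gamma_t+I^u_t\|_2\le C\|u\|_\infty^2$. The inequality $|e^\Gamma-1-\Gamma|\le(1+e^\Gamma)\Gamma^2$ then yields
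$$
\|\mu^{z+u^z}-\mu^z-\nu^u\|_{\TV}\le\sup_t\EE\bigl|\rho^{z+u^z}_t-\rho^z_t+\rho^z_tI^u_t\bigr|\le C\|u\|_\infty^2 .
$$
As $\partial_2f$ and $\partial_2g$ are bounded and Lipschitz, this and \eqref{eq:tv} prove the first estimate. The second follows from it, from \eqref{eq:Rlip}, and from the identity
$$
J(v+u)-J(v)=2\,\EE\bigl[\cR(v)(\cR(v+u)-\cR(v))\bigr]+\|\cR(v+u)-\cR(v)\|_2^2 .
$$

\smallskip\noindent\textbf{Proof of (ii).}
Put $\bar\kappa_t(x)=\EE[\rho^z_t\kappa(x,X_t)]$ and $\bar\kappa'_t(x)=-\EE[\rho^z_tI^u_t\kappa(x,X_t)]$. Then \eqref{eq:DR} reads
\begin{align*}
D\cR(v)[u]={}&u^y(X_0)+\int_0^Tu^z_t\cdot(dW_t+\beta^z_tdt)\\
&-\int_0^T\partial_2f\bigl(X_t,\bar\kappa_t(X_t)\bigr)\cdot\bar\kappa'_t(X_t)dt-\partial_2g\bigl(X_T,\bar\kappa_T(X_T)\bigr)\cdot\bar\kappa'_T(X_T).
\end{align*}
Differentiating \eqref{eq:scheme} shows that $D\check\cR^i(v)[u]$ is given by the same formula along the $i$th path, with two changes. Every integrand, including those which define $\rho^z$ and $I^u$, is frozen at the last grid point. The quantities $\bar\kappa_t(X_t)$ and $\bar\kappa'_t(X_t)$ are replaced by
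$$
\check\kappa^i_l=\frac1N\sum_j\check\rho^j_l\,\kappa(X^i_l,X^j_l),\qquad
\check\kappa'^{\,i}_l=-\frac1N\sum_j\check\rho^j_l\,\check I^j_l\,\kappa(X^i_l,X^j_l),
$$
where $\check I^j_l=\sum_{k<l}H_{pp}(X^j_k,z^j_k)u^z(t_k,X^j_k)\cdot(\Delta W^j_k+\beta^j_k\Delta t)$. The same description relates $\check\cR^i(v)$ to $\cR(v)$. By H\"older's inequality,
$$
\|\check\cR^i(v)\|_4\le CB,\qquad \|D\check\cR^i(v)[u]\|_4\le C\max_l\|u(t_l,X_{t_l})\|_8 .
$$
Since $D\JJ_S(v)[u]=\frac2N\sum_i\check\cR^i(v)D\check\cR^i(v)[u]$, this proves (ii).

\smallskip\noindent\textbf{Proof of (iii).}
We realize the sample from $N$ independent copies of $X$, and we mark with a superscript $i$ the continuous time objects built on the $i$th copy. Let $\epsilon=\sqrt{d\,\Delta t}+N^{-1/2}$, and let $t\in[t_l,t_{l+1})$, or $t=T$ and $l=N_T$. We have $\|X_t-X_{t_l}\|_4\le C\epsilon$. By (A1), $H(x,p)$ is $L|p|$-Lipschitz in $x$. So freezing any of $z$, $u^z$, $H$, $H_p$ and $H_{pp}$ along the path creates an error of at most $CB\epsilon$ in $L^4$. It follows that
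$$
\|\rho^{z,i}_t-\check\rho^i_l\|_2\le CB\epsilon,\qquad \|I^{u,i}_t-\check I^i_l\|_2\le CB^2\epsilon,\qquad \|\rho^{z,i}_tI^{u,i}_t-\check\rho^i_l\check I^i_l\|_1\le CB^2\epsilon .
$$
Conditionally on the $i$th path, the terms with $j\ne i$ in $\check\kappa^i_l$ are independent and identically distributed, with second moments at most $C$. The same holds for $\check\kappa'^{\,i}_l$, with second moments at most $CB^2$. The terms with $j=i$ contribute at most $C/N$ and $CB/N$ in $L^2$. Since $\kappa$ is bounded and Lipschitz, we obtain
$$
\|\check\kappa^i_l-\bar\kappa_t(X^i_t)\|_2\le CB\epsilon,\qquad \|\check\kappa'^{\,i}_l-\bar\kappa'_t(X^i_t)\|_2\le CB^2\epsilon .
$$
Moreover, $|\bar\kappa'_t|\le CB$ everywhere. Using (A2), we deduce that
$$
\|\check\cR^i(v)-\cR^i(v)\|_2\le CB\epsilon,\qquad \|D\check\cR^i(v)[u]-D\cR^i(v)[u]\|_2\le CB^2\epsilon .
$$
The four random variables in this display have $L^2$ norm at most $CB$. The Cauchy--Schwarz inequality gives (iii). \qed

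\end{document}
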